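\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{them}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}

\title{An elementary derivation of the eigenvalue expansion\\ of the Rosenblatt distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the theorem of Veillette and Taqqu on the weights $\lambda_n$ in the chi-squared expansion of the Rosenblatt distribution. We first identify the weights as eigenvalues. We then use Jensen's inequality to show that $\lambda_{n+1}<C(D)n^{D-1}<\lambda_n$ for every $n$, which is stronger than the asymptotic formula in that theorem. The sum of the differences $\lambda_n-C(D)n^{D-1}$ is evaluated with Parseval's identity and the Riemann--Lebesgue lemma. The L\'evy--Khintchine representation and the asymptotics of the L\'evy measure follow in a few lines.
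\end{abstract}

\section{Introduction}

Quadratic functionals of long-range dependent Gaussian sequences can have a non-Gaussian limit, called the Rosenblatt distribution. Computations with this distribution rely on its expansion in chi-squared variables, and hence on the weights of that expansion \cite{VT,LP}. The available descriptions of the weights draw on substantial results of spectral theory. Our goal is to obtain the description given in \cite{VT} by elementary Fourier analysis.

We start from the example of Rosenblatt \cite{R61}. Fix $0<D<1/2$, and let $X_0,X_1,\ldots$ be a stationary sequence of standard Gaussian variables with $\E X_0X_k\sim k^{-D}$. Put
\[
\sigma=\sigma(D)=\bigl[\tfrac12(1-2D)(1-D)\bigr]^{1/2}.
\]
The sums $\sigma N^{D-1}\sum_{i=1}^N(X_i^2-1)$ converge in law to a variable $Z_D$, whose law is the Rosenblatt distribution \cite{T75}. It is specified by the formula
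\begin{equation}\label{e:cf}
\E\ee^{\ii\theta Z_D}=\exp\Biggl(\frac12\sum_{k=2}^\infty(2\ii\theta\sigma)^k\frac{c_k}{k}\Biggr),
\end{equation}
valid for $\theta$ near $0$, where
\[
c_k=\int_{(0,1)^k}|x_1-x_2|^{-D}\cdots|x_{k-1}-x_k|^{-D}|x_k-x_1|^{-D}\dd x_1\cdots\dd x_k .
\]

Veillette and Taqqu \cite[Theorem 3.2]{VT} showed that $Z_D$ has the law of $\sum_n\lambda_n(\varepsilon_n^2-1)$, where the $\varepsilon_n$ are i.i.d.\ $N(0,1)$ and the $\lambda_n$ are the eigenvalues of the operator
\begin{equation}\label{e:A}
(Af)(x)=\sigma\int_0^1|x-y|^{-D}f(y)\dd y,\qquad f\in L^2(0,1),
\end{equation}
which is $\sigma(D)\mathcal K_D$ in their notation. Their theorem also compares $\lambda_n$ with $Cn^{D-1}$, where
\begin{equation}\label{e:C}
C=C(D)=2\pi^{D-1}\sigma\,\Gamma(1-D)\sin(\pi D/2).
\end{equation}
It bounds the relative error, and it gives the exact sum of the differences. The proof in \cite{VT} passes through Wiener--It\^o integrals \cite{DM} and Fourier transforms of generalized functions, and then takes both quantitative statements from a theorem of Dostani\'c \cite{D98}.

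None of these tools is used here. We attach to each unit vector $f$ a probability density on $(0,\infty)$, under which $(Af,f)/C$ is the moment of order $D-1$. Comparing this moment with the moments of orders $2$ and $-2$ bounds each eigenvalue. The densities attached to the eigenfunctions add up to $1$, and this bounds the sums of eigenvalues. The only operator theory needed is the spectral theorem for a symmetric square-integrable kernel.

The plan of the paper is the following. In Section~\ref{s:cum}, we read off the chi-squared expansion from the cumulants. In Section~\ref{s:evals}, we bound the eigenvalues and their sums, and prove the theorem of Veillette and Taqqu (Theorem~\ref{t:main}). In Section~\ref{s:LK}, we deduce their L\'evy--Khintchine theorem as well.

\section{Cumulants and chi-squared expansion of the Rosenblatt distribution}\label{s:cum}

Let $L^2(0,1)$ be the real Hilbert space with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. The kernel $a(x,y)=\sigma|x-y|^{-D}$ is symmetric, and
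\[
\int_0^1\!\!\int_0^1a(x,y)^2\dd x\dd y=2\sigma^2\int_0^1(1-z)z^{-2D}\dd z=\tfrac12 .
\]
Hence there is an orthonormal basis $\{\varphi_n\}$ with $A\varphi_n=\lambda_n\varphi_n$. Moreover, $\sum_n\lambda_n^2=1/2$, and for $j\ge1$ the kernel of $A^j$ is
\begin{equation}\label{e:iter}
a_j(x,y)=\sum_{n=1}^\infty\lambda_n^j\varphi_n(x)\varphi_n(y)\qquad\text{in }L^2((0,1)^2).
\end{equation}
The next argument is a standard one, which recognizes the cumulants as traces; see, for instance, \cite{LRT}.

\begin{prop}\label{p:chi}
The series $W=\sum_n\lambda_n(\varepsilon_n^2-1)$ converges a.s.\ and in $L^2$, and $W$ has the same law as $Z_D$.
\end{prop}

\begin{proof}
The terms are independent and centered, with summable variances $2\lambda_n^2$, so the series converges. Integrating first over $x_2,\ldots,x_{k-1}$ in $c_k$ and then using \eqref{e:iter}, we get
\[
\sigma^kc_k=\int_0^1\!\!\int_0^1a_{k-1}(x,y)\,a(x,y)\dd x\dd y=\sum_{n=1}^\infty\lambda_n^k,\qquad k\ge2 .
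\]
For $2|\theta|\max_n|\lambda_n|<1$,
\[
\E\ee^{\ii\theta W}=\prod_{n=1}^\infty\ee^{-\ii\theta\lambda_n}(1-2\ii\theta\lambda_n)^{-1/2}
=\exp\Biggl(\frac12\sum_{n=1}^\infty\sum_{k=2}^\infty\frac{(2\ii\theta\lambda_n)^k}{k}\Biggr).
\]
The double series converges absolutely, and summing first over $n$ gives \eqref{e:cf}. A characteristic function that equals a convergent power series near the origin is determined by that series \cite[Chapter 7]{Lu}. The two laws therefore coincide.
\end{proof}

\section{Eigenvalue bounds for the Rosenblatt distribution}\label{s:evals}

We now turn to the size of the $\lambda_n$'s. For $f\in L^2(0,1)$ and $\xi>0$, define
\[
p_f(\xi)=\biggl|\int_0^1f(x)\ee^{\ii\pi\xi x}\dd x\biggr|^2
=\int_0^1\!\!\int_0^1f(x)f(y)\cos\bigl(\pi\xi(x-y)\bigr)\dd x\dd y .
\]
We shall use twice the classical improper integral
\begin{equation}\label{e:cos}
\int_0^\infty t^{s-1}\cos t\dd t=\Gamma(s)\cos(\pi s/2),\qquad 0<s<1 .
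\end{equation}

\begin{lem}\label{l:p}
For $f\in L^2(0,1)$,
\begin{equation}\label{e:p}
\|f\|^2=\int_0^\infty p_f(\xi)\dd\xi,\qquad (Af,f)=C\int_0^\infty\xi^{D-1}p_f(\xi)\dd\xi .
\end{equation}
If $F$ is absolutely continuous, $F'\in L^2(0,1)$ and $F(0)=F(1)=0$, then
\begin{equation}\label{e:der}
p_{F'}(\xi)=\pi^2\xi^2p_F(\xi).
\end{equation}
\end{lem}

\begin{proof}
The first identity is Plancherel's theorem for a real function, and \eqref{e:der} is an integration by parts. For the second identity, write
\[
C\int_0^R\xi^{D-1}p_f(\xi)\dd\xi
=\int_0^1\!\!\int_0^1\frac{f(x)f(y)}{|x-y|^{D}}\biggl[\frac{C}{\pi^{D}}\int_0^{\pi R|x-y|}t^{D-1}\cos t\dd t\biggr]\dd x\dd y .
\]
By \eqref{e:cos}, the bracket is uniformly bounded. For $x\neq y$ it tends, as $R\to\infty$, to $C\pi^{-D}\Gamma(D)\cos(\pi D/2)$, which equals $\sigma$ because $\Gamma(D)\Gamma(1-D)=\pi/\sin(\pi D)$. The factor in front of the bracket is integrable by Cauchy--Schwarz, so dominated convergence applies.
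\end{proof}

By \eqref{e:p}, all the eigenvalues are positive. From now on we order them so that $\lambda_1\ge\lambda_2\ge\cdots$.

The next proof combines Jensen's inequality with the min--max argument. This device was used by Kwa\'snicki, Laugesen and Siudeja \cite[Appendix]{KLS} to compare fractional Laplacians of positive orders. The bounds themselves are the eigenvalue counterparts of the comparisons between fractional Laplacians of negative order in \cite{MN} (Dirichlet case) and \cite{N} (Neumann case), which we do not need.

\begin{prop}\label{p:inter}
For every $n\ge1$,
\begin{equation}\label{e:inter}
\lambda_{n+1}<Cn^{D-1}<\lambda_n .
\end{equation}
\end{prop}

\begin{proof}
If $\|f\|=1$, then $p_f$ is a probability density. Write $\E_f$ for the corresponding expectation, and put $\alpha=(1-D)/2\in(0,1)$. The function $t^{-\alpha}$ is strictly convex and $t^{\alpha}$ is strictly concave. Since $(Af,f)=C\,\E_f\xi^{-2\alpha}$, Jensen's inequality gives
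\begin{equation}\label{e:jensen}
C\bigl(\E_f\xi^2\bigr)^{-\alpha}<(Af,f)<C\bigl(\E_f\xi^{-2}\bigr)^{\alpha},
\end{equation}
each inequality being valid when the moment in it is finite.

By counting dimensions, we can choose a unit vector $f=\sum_{k=1}^nb_k\sqrt2\sin(k\pi x)$ orthogonal to $\varphi_1,\ldots,\varphi_{n-1}$. Then $(Af,f)\le\lambda_n$. By \eqref{e:der},
\[
\E_f\xi^2=\pi^{-2}\|f'\|^2=\sum_{k=1}^nk^2b_k^2\le n^2 ,
\]
so the left half of \eqref{e:jensen} gives $Cn^{D-1}<\lambda_n$.

Similarly, choose a unit vector $f$ in the span of $\varphi_1,\ldots,\varphi_{n+1}$ orthogonal to $\cos(k\pi x)$ for $0\le k\le n-1$. Then $(Af,f)\ge\lambda_{n+1}$, and $f=\sum_{k\ge n}b_k\sqrt2\cos(k\pi x)$. The primitive
\[
F(x)=\int_0^xf(y)\dd y=\sum_{k\ge n}\frac{b_k}{k\pi}\sqrt2\sin(k\pi x)
\]
vanishes at $0$ and $1$. By \eqref{e:der},
\[
\E_f\xi^{-2}=\pi^2\|F\|^2=\sum_{k\ge n}k^{-2}b_k^2\le n^{-2},
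\]
so the right half of \eqref{e:jensen} gives $\lambda_{n+1}<Cn^{D-1}$.
\end{proof}

We next bound sums of eigenvalues, by the method of Berezin, Li and Yau \cite{B,LY} and of Kr\"oger \cite{K}. Laptev and Velicu \cite{LV} applied this method to homogeneous kernels. The upper bound below is their Theorem~1 in another form, and their lower bound, stated in dimensions two and higher, also tests the operator on plane waves. Our observation is that on an interval the two bounds differ by $o(1)$, so that together they determine the constant term of the sum.

\begin{prop}\label{p:sum}
For every integer $N\ge1$,
\begin{equation}\label{e:sum}
\frac{CN^D}{D}-R_N\le\sum_{n=1}^N\lambda_n\le\frac{CN^D}{D},
\end{equation}
where
\[
R_N=\frac{2\sigma}{\pi}\int_0^\infty\frac{\min(z,1)}{z^{1+D}}\sin(\pi Nz)\dd z\longrightarrow0\qquad\text{as }N\to\infty .
\]
\end{prop}

\begin{proof}
Write $p_n=p_{\varphi_n}$. Fix $\xi$, and let $g(x)=\cos(\pi\xi x)$ and $h(x)=\sin(\pi\xi x)$, so that $p_n(\xi)=(\varphi_n,g)^2+(\varphi_n,h)^2$. Parseval's identity gives
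\begin{align}
\sum_{n=1}^\infty p_n(\xi)&=\|g\|^2+\|h\|^2=1,\label{e:one}\\
\sum_{n=1}^\infty\lambda_np_n(\xi)&=(Ag,g)+(Ah,h)=2\sigma\int_0^1(1-z)z^{-D}\cos(\pi\xi z)\dd z .\label{e:symbol}
\end{align}

For the upper bound, put $w=p_1+\cdots+p_N$. Then $0\le w\le1$ by \eqref{e:one}, and $\int_0^\infty w=N$. Integrating the pointwise inequality
\[
(\xi^{D-1}-N^{D-1})\bigl(\mathbf 1_{\{\xi\le N\}}-w(\xi)\bigr)\ge0
\]
and using \eqref{e:p}, we obtain
\[
\sum_{n=1}^N\lambda_n=C\int_0^\infty\xi^{D-1}w(\xi)\dd\xi\le C\int_0^N\xi^{D-1}\dd\xi=\frac{CN^D}{D}.
\]

For the lower bound, we exchange the roles of $n$ and $\xi$. Put $q_n=\int_0^Np_n(\xi)\dd\xi$. Then $0\le q_n\le1$, and $\sum_nq_n=N$ by \eqref{e:one}. Summing the inequality
\[
(\lambda_n-\lambda_N)\bigl(\mathbf 1_{\{n\le N\}}-q_n\bigr)\ge0
\]
and using \eqref{e:symbol}, we obtain
\[
\sum_{n=1}^N\lambda_n\ge\sum_{n=1}^\infty\lambda_nq_n
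=\frac{2\sigma}{\pi}\int_0^1\frac{1-z}{z^{1+D}}\sin(\pi Nz)\dd z
=\frac{2\sigma}{\pi}\int_0^\infty\frac{\sin(\pi Nz)}{z^{1+D}}\dd z-R_N .
\]
An integration by parts and \eqref{e:cos} with $s=1-D$ show that
\[
\frac{2\sigma}{\pi}\int_0^\infty\frac{\sin(\pi Nz)}{z^{1+D}}\dd z
=\frac{2\sigma}{\pi}\,\frac{(\pi N)^D}{D}\,\Gamma(1-D)\sin(\pi D/2)=\frac{CN^D}{D}.
\]
Finally, $z^{-1-D}\min(z,1)$ is integrable on $(0,\infty)$, so $R_N\to0$ by the Riemann--Lebesgue lemma.
\end{proof}

The relation $\lambda_n\sim Cn^{D-1}$ goes back to Kac \cite{Kac} and Rosenblatt \cite{R63}. The refinements \eqref{e:asy} and \eqref{e:trace} below are those which \cite{VT} obtains from Dostani\'c \cite{D98}. We can now prove them.

\begin{them}\label{t:main}
Let $0<D<1/2$, and let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of the operator \eqref{e:A}. Then
\begin{equation}\label{e:chi}
Z_D\stackrel{d}{=}\sum_{n=1}^\infty\lambda_n(\varepsilon_n^2-1),\qquad\varepsilon_n\text{ i.i.d.\ }N(0,1).
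\end{equation}
The eigenvalues are simple and, with $C(D)$ as in \eqref{e:C},
\begin{equation}\label{e:rel}
0<\frac{\lambda_n}{C(D)n^{D-1}}-1<\frac1{n-1},\qquad n\ge2 .
\end{equation}
In particular, for every $0<r<1$,
\begin{equation}\label{e:asy}
\lambda_n=C(D)n^{D-1}\bigl(1+o(n^{-r})\bigr).
\end{equation}
Furthermore, the following series converges, and
\begin{equation}\label{e:trace}
\sum_{n=1}^\infty\bigl(\lambda_n-C(D)n^{D-1}\bigr)=-2^{1-D}\sigma(D)\zeta(D),
\end{equation}
where $\zeta$ is Riemann's zeta function.
\end{them}

\begin{proof}
The expansion \eqref{e:chi} is Proposition~\ref{p:chi}. By \eqref{e:inter}, the eigenvalues are distinct, and for $n\ge2$,
\[
1<\frac{\lambda_n}{Cn^{D-1}}<\Bigl(\frac{n}{n-1}\Bigr)^{1-D}<\frac n{n-1}.
\]
This gives \eqref{e:rel} and \eqref{e:asy}. For \eqref{e:trace}, recall two classical formulas \cite[Theorems 3.2 and 12.7]{A}:
\[
\zeta(1-D)=\lim_{N\to\infty}\Biggl(\sum_{n=1}^Nn^{D-1}-\frac{N^D}{D}\Biggr),\qquad
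\zeta(D)=2^D\pi^{D-1}\Gamma(1-D)\sin\Bigl(\frac{\pi D}2\Bigr)\zeta(1-D).
\]
By Proposition~\ref{p:sum} and the first formula,
\[
\sum_{n=1}^N(\lambda_n-Cn^{D-1})=C\Biggl(\frac{N^D}D-\sum_{n=1}^Nn^{D-1}\Biggr)+o(1)\longrightarrow-C\zeta(1-D).
\]
By \eqref{e:C} and the second formula, $C\zeta(1-D)=2^{1-D}\sigma\zeta(D)$.
\end{proof}

\begin{rem}
The order $1/n$ in \eqref{e:rel} is sharp. Indeed, Ukai \cite{U} and Chigansky and Kleptsyna \cite{CK} found the second term in the expansion of $\lambda_n$, by a much longer analysis of the Laplace transforms of the eigenfunctions. That term is not part of the theorem of \cite{VT}, and our argument does not identify it.
\end{rem}

As an illustration, Table~\ref{tab} places the numerical eigenvalues of \cite{VT} next to the bounds \eqref{e:inter}.

\begin{table}[ht]
\centering
\caption{The case $D=0.3$. The values of $\lambda_n$ are rounded from \cite[Table 1]{VT}}\label{tab}
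\smallskip
\begin{tabular}{llllll}
\hline
$n$ & 1 & 2 & 3 & 4 & 5\\
\hline
$\lambda_n$ & 0.6305 & 0.1604 & 0.1107 & 0.0851 & 0.0712\\
$Cn^{D-1}$ & 0.1979 & 0.1218 & 0.0917 & 0.0750 & 0.0641\\
\hline
\end{tabular}
\end{table}

\section{L\'evy measure of the Rosenblatt distribution}\label{s:LK}

The eigenvalue expansion is used in \cite[Theorem 4.2]{VT} to find the L\'evy measure of $Z_D$. As there, we add up the L\'evy measures of the chi-squared terms. Because \eqref{e:inter} holds for every $n$, the behavior at the origin comes from a single comparison of a sum with an integral, with an explicit error.

\begin{them}\label{t:LK}
For all real $\theta$,
\begin{equation}\label{e:LK}
\E\ee^{\ii\theta Z_D}=\exp\biggl(\int_0^\infty(\ee^{\ii\theta u}-1-\ii\theta u)\,\nu_D(u)\dd u\biggr),
\qquad\nu_D(u)=\frac1{2u}\sum_{n=1}^\infty\ee^{-u/(2\lambda_n)} .
\end{equation}
For all $u>0$,
\begin{equation}\label{e:nubound}
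\biggl|2u\,\nu_D(u)-\Gamma\Bigl(1+\frac1{1-D}\Bigr)\Bigl(\frac{2C}{u}\Bigr)^{1/(1-D)}\biggr|\le1 .
\end{equation}
Moreover,
\begin{align}
\nu_D(u)&\sim\frac{2^{D/(1-D)}C^{1/(1-D)}}{1-D}\,\Gamma\Bigl(\frac1{1-D}\Bigr)u^{(D-2)/(1-D)},&&u\to0^+,\label{e:nu0}\\
\nu_D(u)&\sim\frac{\ee^{-u/(2\lambda_1)}}{2u},&&u\to\infty.\label{e:nuinf}
\end{align}
\end{them}

\begin{proof}
For $\lambda>0$, the logarithm of $\E\ee^{\ii\theta\lambda(\varepsilon_1^2-1)}$ is
\[
-\ii\theta\lambda-\tfrac12\log(1-2\ii\theta\lambda)=\int_0^\infty(\ee^{\ii\theta u}-1-\ii\theta u)\frac{\ee^{-u/(2\lambda)}}{2u}\dd u ,
\]
since both sides vanish at $\theta=0$ and have the same derivative in $\theta$. Summing over $\lambda=\lambda_n$ gives \eqref{e:LK}. Fubini's theorem applies because $|\ee^{\ii\theta u}-1-\ii\theta u|\le\theta^2u^2/2$ and $\int_0^\infty u^2\nu_D(u)\dd u=2\sum_n\lambda_n^2=1$.

Fix $u>0$, and let $G(x)=\exp(-ux^{1-D}/(2C))$, which decreases from $G(0)=1$. By \eqref{e:inter}, $G(n)\le\ee^{-u/(2\lambda_n)}\le G(n-1)$ for all $n\ge1$. Hence $2u\nu_D(u)$ lies between $\sum_{n\ge1}G(n)$ and $1+\sum_{n\ge1}G(n)$. So does
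\[
\int_0^\infty G(x)\dd x=\Gamma\Bigl(1+\frac1{1-D}\Bigr)\Bigl(\frac{2C}{u}\Bigr)^{1/(1-D)} .
\]
This proves \eqref{e:nubound}, and \eqref{e:nu0} follows.

Finally, $\lambda_n<\lambda_1$ for $n\ge2$. Thus each term of the series in
\[
2u\,\ee^{u/(2\lambda_1)}\nu_D(u)=1+\sum_{n=2}^\infty\exp\Bigl(-\frac u2\Bigl(\frac1{\lambda_n}-\frac1{\lambda_1}\Bigr)\Bigr)
\]
decreases to $0$ as $u\to\infty$. The series is finite at $u=1$ by \eqref{e:nubound}, so dominated convergence gives \eqref{e:nuinf}.
\end{proof}

\end{document}
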